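\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Op}{Op}
\newcommand{\RR}{\mathbb R}
\newcommand{\vol}{\mu_g}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sL}{\mathsf L}

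\title[The sharp order condition for geodesic completeness]{The Sharp Order Condition for Geodesic Completeness of Sobolev Metrics on Smooth Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A right-invariant Sobolev metric of order $k+1$ on the diffeomorphism group of a closed $d$-manifold induces a metric of order $k$ on its smooth probability densities.
Bauer, Joshi, and Modin showed that the induced metric is geodesically complete for integers $k>d/2$.
We prove that, on every closed manifold and for every real $k>-1/2$, it is geodesically complete if and only if $k\ge d/2$.
Below the threshold we construct smooth geodesics along which the density becomes infinite in finite time.
They are perturbations of an exact self-similar solution on $\RR^d$, and no symmetry of the manifold is needed.
It also follows that the EPDiff equation with inertia operator $(1-\Delta)^s$, $s>1/2$, on a closed manifold or on $\RR^d$, is globally well-posed if and only if $s\ge d/2+1$.
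For these operators, this confirms a conjecture of Bauer, Preston, and Valletta.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once the space of probability densities on a manifold carries a Riemannian metric, densities can be interpolated and extrapolated along geodesics.
Extrapolation for arbitrarily long times requires \emph{geodesic completeness}.
Among smooth positive densities this property fails for both classical metrics, that of Otto~\cite{Ot} in optimal transport and that of Fisher and Rao in information geometry.
Bauer, Joshi, and Modin~\cite{BJM} obtained complete metrics by raising the order.
They projected a right-invariant metric of integer order $s=k+1$ from the diffeomorphism group of a closed $d$-manifold to the densities, and proved local well-posedness for $k\ge0$ and completeness for $k>d/2$.

Their argument rests on the geodesic equation of the diffeomorphism group, known as \emph{EPDiff}.
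Global existence for this equation when $s>d/2+1$ was established, following Ebin and Marsden~\cite{EM}, by Misio{\l}ek and Preston~\cite{MP} and by Bruveris and Vialard~\cite{BV}.
Bauer, Bruveris, Cismas, Escher, and Kolev~\cite{BBCEK} treated real orders on closed manifolds, with local well-posedness for $s\ge1/2$.
The critical order $s=d/2+1$ has been settled in dimension one, by Preston and Washabaugh~\cite{PW} and by Bauer, Kolev, and Preston~\cite{BKP}.

Below the critical order one expects breakdown, the prototype being wave breaking for the Camassa--Holm equation~\cite{CE}.
In higher dimensions, breakdown on $\RR^d$ was shown by Chae and Liu~\cite{CL} for $s=0$, by Li, Yu, and Zhai~\cite{LYZ} for $s=1$, and by Bauer, Preston, and Valletta~\cite{BPV1} for $s=2$ and $d\ge3$.
The last three authors then handled the homogeneous operator $(-\Delta)^s$ for all integers $0\le s<d/2+1$, and conjectured that global well-posedness holds exactly when $s\ge d/2+1$ \cite[Conjecture~1]{BPV2}.
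The closest result to ours is the recent one of Bauer, Habermann, Preston, and Valletta~\cite{BHPV}: for $(-\Delta)^s$ on $\RR^d$ there are radial solutions that break down, for every real $s\in[1,d/2+1)$.
Their proof uses rotational symmetry and an explicit Green function.
They note that for $(1-\Delta)^s$ no breakdown is known beyond the cases just listed, even on $\RR^d$.

In this paper we determine the order condition for completeness on an arbitrary closed manifold.
Global existence at the critical order has a short proof.
Most of the work goes into the converse, where neither a symmetry reduction nor a formula for the Green function is available.

\subsection{Summary of main result}\label{sub:summary}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $d\ge1$, with volume form $\vol$.
We write $P^\infty(M)$ for the set of smooth functions $\rho>0$ with $\int_M\rho\,\vol=1$.
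Let $A=(1-\Delta)^{k+1}$, where $\Delta$ is the Bochner or Hodge Laplacian on vector fields.
The metric of \cite{BJM} is
\begin{equation}\label{eq:metric}
\bar G_\rho(\dot\rho,\dot\rho)=\int_M\dot\rho\,p\,\vol,\qquad\text{where}\quad \dot\rho=-\divv\big(\rho A^{-1}(\rho\nabla p)\big),
\end{equation}
and its geodesics are the solutions of the Hamiltonian system
\begin{equation}\label{eq:geodesic}
\rho_t+\divv(\rho u)=0,\qquad p_t+u\cdot\nabla p=0,\qquad Au=\rho\nabla p.
\end{equation}

\begin{theorem}\label{thm:intro}
Let $k>-1/2$ be a real number.
\begin{enumerate}
\item If $k\ge d/2$, then for all initial data $(\rho_0,p_0)\in P^\infty(M)\times C^\infty(M)$ the system \eqref{eq:geodesic} has a unique smooth solution on $\RR\times M$. It satisfies $|\log\rho(t,x)|\le C(1+t^2)$, with $C$ depending on the data.
\item If $k<d/2$, then for every $x_0\in M$ there are a time $T<\infty$, a smooth solution of \eqref{eq:geodesic} on $[0,T)\times M$ with $\rho(t,\cdot)\in P^\infty(M)$, and a curve $\xi(t)\to x_0$, such that
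\begin{equation}\label{eq:rates}
(T-t)^{d\gamma_*}\rho(t,\xi(t))\to c,\qquad (T-t)\nabla u(t,\xi(t))\to-\gamma_*\,\id\qquad\text{as } t\to T.
\end{equation}
Here $c>0$, and $\gamma_*>0$ depends only on $d$ and $k$.
\end{enumerate}
Hence $(P^\infty(M),\bar G)$ is geodesically complete if and only if $k\ge d/2$.
\end{theorem}

\begin{corollary}\label{cor:epdiff}
Let $s>1/2$. The EPDiff equation on $M$ with inertia operator $(1-\Delta)^s$ has a global smooth solution for every smooth initial velocity if and only if $s\ge d/2+1$. The same is true on $\RR^d$ for velocities in $H^\infty$.
\end{corollary}

We prove these statements for more general operators in Theorem~\ref{thm:main}.
Completeness holds for every positive elliptic $A$ of order at least $d+2$.
Incompleteness is proved under an isotropy condition on the principal symbol at a single point.

The singular geodesics are built in two stages.
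First we find a smooth self-similar solution of the Euclidean problem.
The idea of obtaining such a profile from Schauder's theorem on a set of monotone functions is taken from the work of Huang, Qin, Wang, and Wei~\cite{HQWW} on the generalized Constantin--Lax--Majda model.
Then we transplant the profile to $M$, using that it has only finitely many unstable directions.
This principle was used by Merle, Rapha\"el, Rodnianski, and Szeftel~\cite{MRRS} for compressible fluids, and recently in \cite{Ch,HL,SWZZ} for incompressible fluids and their models.
We also borrow a splitting of the perturbation from Chen and Hou~\cite{CH} and from Chen, Cialdea, Shkoller, and Vicol~\cite{CCSV}.
The ingredients specific to our problem are the profile itself, the estimates for a rescaled pseudo-differential operator, and the treatment of the total momentum when $s\ge(d+1)/2$.

\section{Inertia operators and transport of momentum}\label{sec:momentum}

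In this section we fix the class of metrics and record the local theory in the form we need.
Throughout, $s=k+1>1/2$.
An \emph{inertia operator of order $2s$} is a classical elliptic pseudo-differential operator $A$ of that order, acting on real vector fields, which is symmetric and strictly positive in $L^2$.
By Seeley's theorem~\cite{Se}, $(1-\Delta)^s$ is an example.
The inverse of an inertia operator is classical of order $-2s$, and $\int_Mg(Au,u)\vol$ is equivalent to $\norm u_{H^s}^2$.
The operator $p\mapsto-\divv(\rho A^{-1}(\rho\nabla p))$ is elliptic, symmetric, and non-negative, and its kernel consists of the constants.
Thus \eqref{eq:metric} defines a metric for every such $A$, and \eqref{eq:geodesic} are Hamilton's equations for its kinetic energy.

\subsection{The momentum}
We regard the momentum $m=(Au)^\flat\otimes\vol$ as a one-form density and write $u=Km$.
The operator $K$ is classical of order $-2s$, and it is symmetric for the natural pairing $\jb{m,u}$ of one-form densities with vector fields.
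The EPDiff equation is
\begin{equation}\label{eq:epdiff}
m_t+\cL_um=0,\qquad u=Km,
\end{equation}
where in coordinates $(\cL_um)_i=\partial_j(u^jm_i)+m_j\partial_iu^j$.
If $\varphi(t)$ is the flow of $u$, the first equation says that $m(t)=\varphi(t)_*m_0$.
The next lemma is the horizontal lifting of \cite{BJM}, in a form that does not involve the order.

\begin{lemma}\label{lem:lift}
If $(\rho,p)$ is a smooth solution of \eqref{eq:geodesic}, then $m=dp\otimes\rho\vol$ solves \eqref{eq:epdiff}.
Conversely, a smooth solution of \eqref{eq:epdiff} with $m_0=dp_0\otimes\rho_0\vol$ arises in this way from exactly one solution of \eqref{eq:geodesic} with data $(\rho_0,p_0)$. If $\rho_0\in P^\infty(M)$, then $\rho(t)\in P^\infty(M)$.
\end{lemma}

\begin{proof}
The first two equations in \eqref{eq:geodesic} are equivalent to $\rho\vol=\varphi_*(\rho_0\vol)$ and $p=p_0\circ\varphi^{-1}$. These imply $dp\otimes\rho\vol=\varphi_*(dp_0\otimes\rho_0\vol)$, and all claims follow.
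\end{proof}

\subsection{Local solutions}
We use two standard facts about H\"older spaces.
First, $K\colon C^r\to C^{r'}$ is bounded for $r\ge0$ and $0\le r'<r+2s$; see \cite[Ch.~13, \S8]{Ta}.
Second, if $r\ge1$ and $u$ is bounded in $C^r$ on a bounded time interval, then so are $\varphi$ and $\varphi^{-1}$.
In that case $\norm{\varphi_*m_0}_{C^{r-1}}\le C\norm{m_0}_{C^{r-1}}$, where $C$ depends on $u$ only through a bound for $\int\norm u_{C^r}dt$.

\begin{lemma}\label{lem:local}
Let $m_0$ be smooth.
\begin{enumerate}
\item If $u$ is continuous in time with values in $C^1$ and $u(t)=K\varphi(t)_*m_0$, then $u$ is smooth.
\item Equation \eqref{eq:epdiff} has a unique maximal smooth solution with $m(0)=m_0$.
\item If this solution ceases to exist at a finite time $T>0$, then $\int_0^T\norm u_{C^1}dt=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the two facts, a bound for $u$ in $C^r$ on a bounded interval improves to a bound in $C^{r+s-1/2}$.
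Iteration gives bounds in every $C^r$, and smoothness in time then follows from the equation. This proves (1).

For (2), consider the set of $u\in C([-T,T];C^1)$ with $\sup_t\norm u_{C^{5/2}}\le R$, which is closed in that space.
The map $u\mapsto K\varphi_*m_0$ preserves it if $R\ge C\norm{m_0}_{C^{3/2}}$ and $RT\le1$.
Given two elements $u,\tilde u$, the difference of the transported momenta solves $(\partial_t+\cL_u)(m-\tilde m)=\cL_{\tilde u-u}\tilde m$.
Hence $\norm{m-\tilde m}_{C^0}\le CRT\sup_t\norm{u-\tilde u}_{C^1}$, and the map is a contraction if $RT$ is small.
Together with (1) this gives existence and uniqueness, on a time interval controlled by $\norm{m_0}_{C^{3/2}}$.

Finally, integration along characteristics gives
\begin{equation}\label{eq:sup}
\norm{m(t)}_{C^0}\le\norm{m_0}_{C^0}\exp\Big(C\int_0^t\norm u_{C^1}dt'\Big).
\end{equation}
If the integral in (3) were finite, $u$ would therefore be bounded in $C^1$ on $[0,T)$. Then $u$ and $m$ would be bounded in every $C^r$, and the solution could be continued.
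\end{proof}

\section{Global existence at and above the critical order}

At the order $s=d/2+1$ the energy just fails to control $\norm u_{C^1}$.
The loss is logarithmic, as in the inequalities of Brezis, Gallou\"et, and Wainger~\cite{BG,BW}, and \eqref{eq:sup} is enough to absorb it.

\begin{proposition}\label{prop:global}
If $s\ge d/2+1$, then every smooth solution of \eqref{eq:epdiff} is global, and $\norm{u(t)}_{C^1}\le C(1+|t|)$ with $C$ depending on the data.
\end{proposition}

\begin{proof}
We have $\frac d{dt}\jb{m,Km}=-2\jb{\cL_um,u}=2\jb{m,[u,u]}=0$, so $\norm u_{H^s}$ is bounded.
Localize $u$ in finitely many charts and decompose it into dyadic frequency blocks.
By the Bernstein and Cauchy--Schwarz inequalities, the first $j$ blocks contribute at most $C\sqrt j\,\norm u_{H^{d/2+1}}$ to the $C^1$ norm. Thus, for all integers $j\ge1$,
\[
\norm u_{C^1}\le C\big(\sqrt j\,\norm u_{H^{d/2+1}}+2^{-j}\norm u_{C^2}\big).
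\]
Put $I(t)=\int_0^t\norm u_{C^1}dt'$. Since $2s>2$, \eqref{eq:sup} gives $\norm u_{C^2}\le C\norm m_{C^0}\le Ce^{CI}$.
Taking for $j$ a large multiple of $1+I$, rounded up, we get $I'\le C\sqrt{1+I}$.
So $I\le C(1+t)^2$ and $I'\le C(1+t)$, and Lemma~\ref{lem:local} applies.
Negative times follow by considering $-m(-t)$.
\end{proof}

\section{A self-similar profile}\label{sec:profile}

From here until Proposition~\ref{prop:blowup} we assume $1/2<s<d/2+1$, and we put
\[
N=d+2,\qquad a=N-2s\in(0,N-1).
\]
Write $\jb y=(1+|y|^2)^{1/2}$, and let $B_R$ be the ball of radius $R$ about the origin.
For an integer $n\ge0$ and $\gamma\in\RR$, let $C^n_\gamma$ be the space of scalar or vector valued $C^n$ functions on Euclidean space with
\[
\norm F_{n,\gamma}=\max_{j\le n}\,\sup_y\,\jb y^{j-\gamma}|\nabla^jF(y)|<\infty.
\]

Radial vector fields on $\RR^d$ correspond to radial functions on $\RR^N$, so we first solve a scalar problem there.
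We identify a radial function with its profile on $[0,\infty)$.
Let $\cI=(-\Delta)^{-s}$ be the Riesz potential on $\RR^N$, that is, convolution with a positive multiple of $|x|^{-a}$.
To a non-decreasing Lipschitz function $h$ on $[0,\infty)$ with $h(0)=1$ we associate
\begin{equation}\label{eq:Ef}
E(r)=\exp\Big(-\int_0^r\Big(1-\frac1{h(r')}\Big)\frac{dr'}{r'}\Big),\qquad f=h^{-2}E^N.
\end{equation}

\begin{proposition}\label{prop:profile}
There are such a function $h$ and constants $c_*>0$ and $v\in(0,a/N)$ with
\begin{equation}\label{eq:profile}
vh=1-c_*\cI f.
\end{equation}
Put $\sigma=a-Nv\in(0,a)$. Then $E\asymp\jb r^{v-1}$, and as radial functions on $\RR^N$
\[
E\in C^n_{v-1},\qquad f\in C^n_{-2s-\sigma},\qquad 1-vh\in C^n_{-\sigma}\qquad\text{for all }n.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a compact convex set.}
Let $H=N/a>1$, so that $N(1-1/H)=2s$.
For $\Lambda\ge H$, let $\mathcal C$ be the set of non-decreasing $\Lambda$-Lipschitz functions on $[0,\infty)$ with $h(0)=1$ and $h(1)=H$.
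It is non-empty, convex, and compact for locally uniform convergence.
For $h\in\mathcal C$ the function $f$ is non-increasing with $0<f\le1$, and
\begin{equation}\label{eq:fbounds}
f(r)\le f(1)r^{-2s}\quad(r\ge1),\qquad f(r)\ge H^{-2}e^{-N}(\Lambda r)^{-2s}\quad(\Lambda^{-1}\le r\le1).
\end{equation}
The first bound uses $h\ge H$ on $[1,\infty)$. The second uses $1-1/h(r)\le\Lambda r$ on $[0,\Lambda^{-1}]$ and $h\le H$ on $[0,1]$.
With $Q=\int_0^1f(r)r^{2s-1}dr$ we obtain
\begin{equation}\label{eq:Q}
Q\ge c\Lambda^{-2s}\log\Lambda,\qquad f(1)\le2sQ.
\end{equation}
In Steps 1 and 2 the constants depend only on $d$ and $s$.

\emph{Step 2: a fixed point.}
By \eqref{eq:fbounds} the integral
\[
V_f(x)=\int_{\RR^N}\big(|y|^{-a}-|x-y|^{-a}\big)f(y)\,dy
\]
converges absolutely.
If $f$ is replaced by the indicator function of $B_R$, the result is $R^{2s}V(|x|/R)$, where $V(0)=0$ and $V$ is strictly increasing.
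To see the monotonicity, reflect in the hyperplane bisecting two points on a ray from the origin.
Now $f$ is the superposition of these indicator functions against the positive measure $-df(R)$.
Therefore $V_f$ is strictly increasing, and
\[
V_f(1)\ge V(\tfrac12)\int_0^2R^{2s}\,(-df(R))=2sV(\tfrac12)\int_0^2\big(f(r)-f(2)\big)r^{2s-1}dr\ge cQ,
\]
because $f(2)\le2^{-2s}f(r)$ for $r\le1$.
On the other hand, the Hardy--Littlewood rearrangement inequality gives, for any $1\le R\le\Lambda$,
\[
|\nabla V_f|\le a\int_{\RR^N}|y|^{-a-1}f\,dy=C\int_0^\infty fr^{2s-2}dr\le C\Big(\Big(\frac R\Lambda\Big)^{2s-1}+\frac\Lambda RQ+f(1)\Big).
\]
Here we split the integral at $R/\Lambda$ and at $1$, and used $s>1/2$.
By \eqref{eq:Q}, the function
\[
\mathcal Th=1+(H-1)V_f/V_f(1)
\]
has Lipschitz constant at most $C\Lambda\big(R^{2s-1}/\log\Lambda+1/R+1/\Lambda\big)$.
Choosing first $R$ and then $\Lambda$ large, we achieve $\mathcal T(\mathcal C)\subset\mathcal C$.
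The map $\mathcal T$ is continuous by dominated convergence, since $(1-1/h(r))/r\le\Lambda$ and $f\le\min(1,r^{-2s})$.
The Schauder--Tychonoff theorem provides a fixed point $h$.

\emph{Step 3: behaviour at infinity.}
The fixed point is strictly increasing. Hence $h(2)>H$, and $f=O(\jb r^{-2s-\varepsilon})$ for some $\varepsilon\in(0,a)$.
For any $\varepsilon$ in this interval, such a bound implies $\cI f=O(\jb r^{-\varepsilon})$.
Thus $V_f$ is a multiple of $\cI f(0)-\cI f$, the function $h$ has a finite limit $1/v>H$, and \eqref{eq:profile} holds.
Since $1/h-v=O(r^{-\varepsilon})$, formula \eqref{eq:Ef} gives $E\asymp\jb r^{v-1}$ and $f\asymp\jb r^{-N(1-v)}=\jb r^{-2s-\sigma}$.
We may therefore take $\varepsilon=\sigma$.

\emph{Step 4: derivatives.}
On $\RR^N$ we have $\log E(x)=-\int_0^1(1-1/h(tx))\,dt/t$, and $1-1/h$ vanishes at the origin.
So if $h\in C^\gamma_{\rm loc}$ for some $\gamma>0$, then $E,f\in C^\gamma_{\rm loc}$, and $h\in C^{\gamma+s}_{\rm loc}$ by \eqref{eq:profile} and interior regularity for $\cI$.
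Hence all three functions are smooth.
For $R\ge1$ put $f_R=R^{2s+\sigma}f(R\,\cdot)$. Then
\[
f_R\le C|x|^{-2s-\sigma},\qquad R^\sigma\big(1-vh(R\,\cdot)\big)=c_*\cI f_R.
\]
As $0<\sigma<a$, the functions $\cI f_R$ are bounded in $C^s_{\rm loc}(\RR^N\setminus0)$ uniformly in $R$.
If they are bounded in $C^\gamma_{\rm loc}(\RR^N\setminus0)$, then by \eqref{eq:Ef} so are $h(R\,\cdot)$, $R^{1-v}E(R\,\cdot)$, and $f_R$. Then $\cI f_R$ is bounded in $C^{\gamma+s}_{\rm loc}(\RR^N\setminus0)$.
By induction we obtain the weighted bounds.
\end{proof}

We return to $\RR^d$ and define
\[
\Psi(y)=E(|y|)\,y,\qquad\bar U(y)=\big(vh(|y|)-1\big)y,\qquad\cM(\Theta)=-c_*\det(D\Theta)\,(D\Theta)^\top\Theta
\]
for maps $\Theta\colon\RR^d\to\RR^d$.
Thus $\cM(\Theta)$ is the pullback by $\Theta$ of the one-form density with components $-c_*x$.

\begin{lemma}\label{lem:Psi}
The map $\Psi$ is an orientation preserving diffeomorphism of $\RR^d$, and
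\begin{equation}\label{eq:Psi}
(y+\bar U)\cdot\nabla\Psi=v\Psi,\qquad\cM(\Psi)=-c_*f\,y,\qquad\bar U=-c_*(\cI f)\,y.
\end{equation}
Composition with $\Psi$ is an isomorphism $C^n_\gamma\to C^n_{v\gamma}$, and the pushforward $\Psi_*$ of vector fields is bounded on $C^n_1$.
\end{lemma}

\begin{proof}
We have $(rE)'=E/h$. So $D\Psi$ is symmetric, with eigenvalue $E/h$ in the radial direction and $E$ in the others.
Together with \eqref{eq:Ef} and \eqref{eq:profile} this gives \eqref{eq:Psi}.
All eigenvalues are comparable to $\jb y^{v-1}$, and $\jb{\Psi(y)}\asymp\jb y^v$.
Hence $\Psi$ is a diffeomorphism with $\Psi\in C^n_v$ and $\Psi^{-1}\in C^n_{1/v}$ for all $n$. The remaining claims follow from the chain rule.
\end{proof}

\begin{remark}
For $d=s=1$ the Euclidean problem is the Hunter--Saxton equation, and there is an explicit profile:
$\Psi^{-1}(z)=z+\frac23z^3+\frac15z^5$ and $\bar U=-\frac45\Psi-\frac4{15}\Psi^3$, with $v=\frac15$, $\sigma=\frac25$, and $c_*=\frac85$.
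\end{remark}

\section{Rescaled inertia operators}\label{sec:rescaled}

In this section we compare $K$, on small scales, with a homogeneous Fourier multiplier.
We call $A$ \emph{isotropic at $x_0$} if, for some $c>0$, its principal symbol $\sigma_A$ satisfies
\begin{equation}\label{eq:iso}
\sigma_A(x_0,\zeta)\,\zeta^\sharp=c\,|\zeta|^{2s}\zeta^\sharp\qquad\text{for all }\zeta\in T^*_{x_0}M\setminus0.
\end{equation}
Assume this, and take normal coordinates at $x_0$, dilated so that they are defined on $B_8$.
Let $\chi_0\in C_c^\infty(B_7)$ equal $1$ on $B_6$.
Then $\tilde K=\chi_0K\chi_0$ is a symmetric operator on $L^2(\RR^d,\RR^d)$.
We write $\tilde K=\Op(b)$, where $b(x,\zeta)$ is a classical symbol of order $-2s$ that vanishes for $|x|\ge7$. Its principal part is denoted by $b_0$.
A constant factor in $K$ can be absorbed into $m$, so we may assume that
\begin{equation}\label{eq:b0}
b_0(0,\zeta)\zeta=|\zeta|^{-2s}\zeta.
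\end{equation}

Fix $\theta$ with $0<\theta<\frac14\min(\sigma,1)$, and also $\theta<a-1$ if $a>1$. Put
\[
\nu=2s-1+\theta=d+1-a+\theta.
\]
If $a>1$, then $0<\nu<d$, and we let $Z^n=C^n_{-\nu}$.
If $a\le1$, then $d<\nu<d+1-a/2$, and we let $Z^n$ be the subspace of $C^n_{-\nu}$ defined by $\int F\,dy=0$.

Let $\vartheta\in C_c^\infty(\RR^d\setminus0)$ be radial with $\sum_{r\in2^{\mathbb Z}}\vartheta(r\zeta)=1$ for $\zeta\neq0$.
For a symbol $e(y,\zeta)$ that may be singular at $\zeta=0$, we set $\Op(e)=\sum_r\Op(e_r)$ with $e_r=\vartheta(r\zeta)e$.
For ordinary symbols of negative order, acting on continuous functions that vanish at infinity, this is the usual operator.

\begin{lemma}\label{lem:symbol}
Let $0\le\varepsilon<\theta$, and suppose that for all multi-indices $\alpha,\alpha'$
\begin{equation}\label{eq:symbol}
|\partial_y^\alpha\partial_\zeta^{\alpha'}e(y,\zeta)|\le C_{\alpha\alpha'}\jb y^{-|\alpha|}|\zeta|^{1-2s-|\alpha'|}\big(\jb y+|\zeta|^{-1}\big)^\varepsilon.
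\end{equation}
Then $\Op(e)\colon Z^n\to C^n_{\varepsilon-\theta}$ is bounded, with norm at most a constant times a finite sum of the $C_{\alpha\alpha'}$.
It is compact as a map into $C^n_\gamma$ for $\gamma>\varepsilon-\theta$.
\end{lemma}

\begin{proof}
Let $F\in Z^n$ have norm at most $1$.
Call $\Gamma$ a test function at scale $R\ge1$ if $|\Gamma(y')|+R|\nabla\Gamma(y')|\le\jb{y'/R}^{-d}$. For such functions
\begin{equation}\label{eq:test}
\Big|\int\Gamma F\,dy'\Big|\le CR^{d-\nu}.
\end{equation}
This is immediate if $\nu<d$. If $d<\nu<d+1$, we may replace $\Gamma$ by $\Gamma-\Gamma(0)$, which is bounded by $2\min(1,|y'|/R)$, and \eqref{eq:test} follows again.

The kernel of $\Op(e_r)$ has the form $k_r(y,y-y')$, where for every $l$
\[
|\partial_y^\alpha\partial_x^{\alpha'}k_r(y,x)|\le C\jb y^{-|\alpha|}r^{2s-1-d-|\alpha'|}(\jb y+r)^\varepsilon\jb{x/r}^{-l}.
\]
Fix a point $y$ and $j\le n$, and put $R=\jb y$.
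If $r\ge R$, we let all derivatives fall on the kernel and apply \eqref{eq:test} at scale $r$. This gives
\begin{equation}\label{eq:low}
|\nabla^j\Op(e_r)F(y)|\le CR^{-j}r^{\varepsilon-\theta}.
\end{equation}
If $r<R$, take a cutoff $\chi$ at scale $R$ that equals $1$ on $y+B_{R/4}$ and is supported in $y+B_{R/2}$.
On its support $\jb{y'}\ge R/2$.
Differentiating $\int k_r(y,x)(\chi F)(y-x)\,dx$, with $\chi$ held fixed, we bound the contribution of $\chi F$ by $Cr^{2s-1}R^{\varepsilon-\nu-j}$.
For $(1-\chi)F$ we differentiate the kernel.
Taking $l\ge d+j+1$, we see that $(1-\chi(y'))\nabla_y^j[k_r(y,y-y')]$ is $Cr^{2s-1}R^{\varepsilon-d-j}$ times a test function at scale $R$.
So in this case
\begin{equation}\label{eq:high}
|\nabla^j\Op(e_r)F(y)|\le C(r/R)^{2s-1}R^{\varepsilon-\theta-j}.
\end{equation}
Since $\varepsilon<\theta$ and $s>1/2$, the bounds \eqref{eq:low} and \eqref{eq:high} sum to $CR^{\varepsilon-\theta-j}$.

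By \eqref{eq:high}, the terms with $r<r_0\le1$ have total operator norm $O(r_0^{2s-1})$.
The sum of the remaining terms is bounded into $C^n_{\varepsilon-\theta}$. It is also bounded into $C^{n+1}_{\rm loc}$, because \eqref{eq:low} holds for every $j$ and each kernel is smooth.
Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

For $F\in Z^n$ let $\cK_0F$ be the vector field determined by
\[
\cK_0F(0)=0,\qquad\partial_j\cK_0F=\Op\big(i\zeta_jb_0(0,\zeta)\big)F.
\]
It exists because the right-hand sides form a locally uniformly convergent sum of gradients.
For $0<\ell\le1$ and $|\xi|\le1$ put
\[
K_{\ell,\xi}=\Op\big(\ell^{-2s}b(\xi+\ell y,\zeta/\ell)\big),\qquad\cK_{\ell,\xi}F=K_{\ell,\xi}F-(K_{\ell,\xi}F)(0).
\]
Thus $\ell^{2s}K_{\ell,\xi}$ is $\tilde K$ written in the variable $y=(x-\xi)/\ell$.

\begin{lemma}\label{lem:K}
Let $n\ge1$.
\begin{enumerate}
\item The operator $\cK_0\colon Z^{n-1}\to C^n_{1-\theta/2}$ is compact, and $\cK_0\cM(\Psi)=\bar U$.
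\item As an operator between the same spaces, $\cK_{\ell,\xi}$ depends continuously on $(\ell,\xi)$, and
\[
\norm{\cK_{\ell,\xi}-\cK_0}\le C(\ell+|\xi|)^{\theta/2},\qquad\norm{\partial_\xi\cK_{\ell,\xi}}\le C.
\]
\item For $F\in Z^0$ we have $|K_{\ell,\xi}F|+|\partial_\xi K_{\ell,\xi}F|\le C\ell^{\theta-1}\norm F_{0,-\nu}$ on $\RR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fields that vanish at the origin, $\norm U_{n,1-\theta/2}\le C\norm{DU}_{n-1,-\theta/2}$. So compactness follows from Lemma~\ref{lem:symbol}.
The field $\cM(\Psi)=-c_*fy$ is odd and lies in $C^n_{1-2s-\sigma}$, hence in $Z^n$.
If $f_1$ is a radial Schwartz function, Bochner's identity \cite[Ch.~IV, \S3]{SW} states that the unitary Fourier transform of $yf_1$ on $\RR^d$ is $-i\zeta$ times that of $f_1$ on $\RR^{d+2}$.
With \eqref{eq:b0} this gives
\[
\Op\big(\vartheta(r\zeta)b_0(0,\zeta)\big)(yf_1)=y\,\Op_{\RR^N}\big(\vartheta(r\zeta)|\zeta|^{-2s}\big)f_1.
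\]
Both operators have Schwartz kernels, so the identity extends to $f_1=f$ by truncation.
The right-hand sides sum locally uniformly to $y\,\cI f$, and \eqref{eq:Psi} completes the proof of (1).

The symbol of $\partial_jK_{\ell,\xi}$ is $e=\ell^{1-2s}b^{(j)}(\xi+\ell y,\zeta/\ell)$.
Here $b^{(j)}=i\zeta_jb+\partial_{x_j}b$ is classical of order $1-2s<0$, with principal part $i\zeta_jb_0$.
We have $\ell\jb y\le9$ on the support of $e$, and
\[
|\partial_y^\alpha\partial_\zeta^{\alpha'}e|\le C\ell^{|\alpha|}(\ell+|\zeta|)^{1-2s-|\alpha'|}.
\]
So $e$ satisfies \eqref{eq:symbol} with $\varepsilon=0$, uniformly in $\ell$ and $\xi$. The same holds for $\partial_\xi e$ and $\ell\partial_\ell e$.
The difference $e-i\zeta_jb_0(0,\zeta)$ satisfies these bounds with the additional factor
\[
\min\big(1,\,|\xi|+\ell\jb y+\ell/|\zeta|\big)\le(\ell+|\xi|)^{\theta/2}\big(\jb y+|\zeta|^{-1}\big)^{\theta/2}.
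\]
Indeed, where $|\zeta|\ge\ell$, passing to the principal part costs a relative error $\ell/|\zeta|$, and freezing its first argument at $0$ costs $|\xi|+\ell\jb y$.
Now (2) follows from Lemma~\ref{lem:symbol}.
Finally, the two fields in (3) vanish for $|y|\ge8/\ell$, and their gradients are bounded by $C\jb y^{-\theta}\norm F_{0,-\nu}$. Integration along a ray gives (3).
\end{proof}

\section{Perturbations of the profile}\label{sec:perturbation}

We now look for a solution whose momentum is the pullback of a fixed one-form density by a map $\psi$ that is transported by the flow.
This choice of unknown will keep the momentum in the form required by Lemma~\ref{lem:lift}.

\subsection{The modulated system}
Fix
\[
\kappa=\theta^2/4,\qquad0<\beta<\kappa/(N+3).
\]
For $n\ge2$, let $X^n$ be the closed subspace of $C^n_{1+\beta}(\RR^d,\RR^d)$ consisting of the $q$ with $q(0)=0$ and $\jb z^{j-1-\beta}\nabla^jq(z)\to0$ as $|z|\to\infty$ for $j\le n$.
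Its smooth compactly supported elements are dense. We also put
\[
X^n_0=\{q\in X^n\mid Dq(0)=0\},\qquad Y^n=\{w\in C^n_1\mid w(0)=0\}\subset X^n,
\]
where $Y^n$ carries the norm of $C^n_1$.

We need two cutoffs. Let $\chi_1\in C_c^\infty(B_5)$ equal $1$ on $B_4$.
Choose $c_2>0$ with $|\Psi(y)|\ge2c_2|y|^v$ for $|y|\ge1$, and let $\chi_2\in C_c^\infty(B_{c_2})$ be radial and equal to $1$ near the origin.

The unknowns are $q(\tau)\in X^n$ and $\lambda(\tau)=(\lambda_1,\lambda_2)\in\RR^d\times\RR^d$, for $\tau\ge\tau_0\ge0$. In terms of them we define
\begin{equation}\label{eq:variables}
\begin{gathered}
\ell=e^{-\tau},\qquad t=-\ell^\sigma/\sigma,\qquad\xi=\ell^{\theta/2}\lambda_1,\qquad P=\ell^{3\theta/2-\sigma}\lambda_2,\qquad x=\xi+\ell y,\\
\Theta=\Psi+q\circ\Psi,\qquad F=\chi_1(\ell y)\,\chi_2(\ell^v\Theta)\,\cM(\Theta),\\
\psi(t,x)=\ell^v\Theta(\tau,y),\qquad m(t,x)=\ell^{1-2s-\sigma}F(\tau,y).
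\end{gathered}
\end{equation}
Since $Nv-d-1=1-2s-\sigma$, we have
\begin{equation}\label{eq:mpsi}
m=\chi_1(x-\xi)\,\chi_2(\psi)\,\cM(\psi).
\end{equation}

If $a>1$, we put $\Pi=\id$ and $F^\sharp=F$, and we take $\lambda_2=0$.
If $a\le1$, the estimates of Section~\ref{sec:rescaled} apply only to fields with vanishing integral.
We then remove the integral of $F$ and let the independent unknown $P$ stand in for the total momentum.
To this end choose a radial function $\omega\in C_c^\infty(\RR^d)$ with
\begin{equation}\label{eq:omega}
\int\omega\,dy=1,\qquad\int\omega\,D\bar U\,dy=-(2+\sigma)\,\id.
\end{equation}
This is possible: by symmetry the second integral is $\frac1d\big(\int\omega\divv\bar U\big)\id$, and $\divv\bar U$ is not constant, since it equals $d(v-1)$ at the origin and tends to zero at infinity.
The second condition will later force $P=\int m\,dx$.
Choose also $\tilde\omega\in C_c^\infty(\RR^d\setminus\overline{B_8})$ with integral $1$, and put
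\[
\Pi F=F-\omega\int F\,dy,\qquad F^\sharp=\Pi F+\ell^{1-a+3\theta/2}\big(\omega(y)-\ell^d\tilde\omega(\ell y)\big)\lambda_2.
\]
In both cases let $m^\sharp(t,x)=\ell^{1-2s-\sigma}F^\sharp(\tau,y)$. For $a\le1$ this means
\begin{equation}\label{eq:msharp}
m^\sharp=m-\ell^{-d}\omega(y)\Big(\int m\,dx-P\Big)-\tilde\omega(x-\xi)P.
\end{equation}
The \emph{modulated system} is
\begin{equation}\label{eq:modulated}
u=\tilde Km^\sharp,\qquad\psi_t+u\cdot\nabla\psi=0,\qquad\frac{d\xi}{dt}=u(t,\xi),\qquad\frac{dP}{dt}=-\int(Du)^\top m^\sharp\,dx,
\end{equation}
with the last equation omitted if $a>1$.

Let us write it in the rescaled variables. We have $dt=\ell^\sigma d\tau$ and $u=\ell^{1-\sigma}K_{\ell,\xi}F^\sharp$.
With $U=\cK_{\ell,\xi}F^\sharp$, the transport equation becomes $\Theta_\tau+(y+U)\cdot\nabla\Theta=v\Theta$.
In the coordinate $z=\Psi(y)$ the field $y+\bar U$ is $vz$, by \eqref{eq:Psi}. Hence \eqref{eq:modulated} is equivalent to
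\begin{equation}\label{eq:system}
\begin{gathered}
q_\tau=\sL_0q-w\cdot\nabla q-w,\qquad\sL_0=v-vz\cdot\nabla,\qquad w=\Psi_*(U-\bar U),\\
\lambda_1'=\tfrac12\theta\lambda_1+\cR_1,\qquad\lambda_2'=-(\sigma-\tfrac32\theta)\lambda_2+\cR_2,
\end{gathered}
\end{equation}
where
\[
\cR_1=\ell^{1-\theta/2}(K_{\ell,\xi}F^\sharp)(0),\qquad\cR_2=-\ell^{2\sigma-3\theta/2}\int(Du)^\top m^\sharp\,dx,
\]
and $\cR_2$ is replaced by $0$ if $a>1$. We separate the linear part of $w$ by writing
\[
w=\cB q+\cN(\tau,q,\lambda),\qquad\cB q=\Psi_*\cK_0\Pi\big(D\cM(\Psi)(q\circ\Psi)\big).
\]

\begin{lemma}\label{lem:nonlinear}
The operator $\cB\colon X^n\to Y^n$ is compact for every $n\ge2$.
For $n\in\{2,3\}$, the map $(\cN,\cR_1,\cR_2)$ is continuous on the set $\tau\ge0$, $\norm q_{X^n}+|\lambda|\le1$, with values in $Y^n\times\RR^{2d}$.
Its norm at $(q,\lambda)=0$ is at most $C\ell^\kappa$. Its Lipschitz constant in $(q,\lambda)$ on the ball of radius $\delta\le1$ is at most $C(\delta+\ell^\kappa)$.
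\end{lemma}

\begin{proof}
In this proof, a map of $(q,\lambda)$ is said to be $O(\varepsilon)$ if both its norm and its Lipschitz constant on the unit ball are at most $C\varepsilon$.

The expression $\cM(\Theta)$ is homogeneous of degree $N$ and contains $d+1$ first derivatives.
By Lemma~\ref{lem:Psi}, $q\mapsto\cM(\Theta)$ is therefore a continuous polynomial map
\[
X^n\to C^{n-1}_{1-2s-\sigma+Nv\beta}\subset C^{n-1}_{-\nu}.
\]
As $\Pi\colon C^{n-1}_{-\nu}\to Z^{n-1}$ is bounded, $\cB$ is compact by Lemma~\ref{lem:K}(1).

Now let $n\le3$. On the support of $\chi_1(\ell y)$ we have $\ell\jb y\le6$, and so $|\ell^v\nabla^j\Theta|\le C\jb y^{v\beta-j}$ for $j\le n$.
By the chain rule, $\chi_1(\ell y)\chi_2(\ell^v\Theta)$ is $O(1)$ in $C^{n-1}_{3v\beta}$.
Since $(N+3)v\beta<\theta<\sigma/4$, it follows that $F-\cM(\Theta)$ is $O(1)$ in $C^{n-1}_{-\nu-2\theta}$.
This difference vanishes where $\jb y\le c\ell^{-1/2}$, because $|\Theta|\le C\jb y^{2v}$. Hence it is $O(\ell^\theta)$ in $C^{n-1}_{-\nu}$.
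If $a\le1$, we also have $\norm{\omega-\ell^d\tilde\omega(\ell\,\cdot)}_{n-1,-\nu}\le C\ell^{d-\nu}=C\ell^{a-1-\theta}$.
In both cases,
\[
F^\sharp-\Pi\cM(\Theta)=O(\ell^{\theta/2})\quad\text{and}\quad F^\sharp=O(1)\qquad\text{in }Z^{n-1}.
\]
Since $\bar U=\cK_0\Pi\cM(\Psi)$, the field $\cN$ is the pushforward by $\Psi$ of
\[
(\cK_{\ell,\xi}-\cK_0)F^\sharp+\cK_0\big(F^\sharp-\Pi\cM(\Theta)\big)+\cK_0\Pi\big(\cM(\Theta)-\cM(\Psi)-D\cM(\Psi)(q\circ\Psi)\big).
\]
The first two terms are $O(\ell^\kappa)$ by Lemma~\ref{lem:K}, as $\xi=\ell^{\theta/2}\lambda_1$. The third is a polynomial in $q$ without constant or linear part.
This proves the claims on $\cN$, and Lemma~\ref{lem:K}(3) gives $\cR_1=O(\ell^{\theta/2})$.

It remains to estimate $\cR_2$ when $a\le1$.
Write $m^\sharp(\xi+x)=\ell^{\theta-\sigma}\hat m(x)$, so that $\hat m(x)=\ell^{-\nu}F^\sharp(x/\ell)$.
Then $\hat m$ has integral zero and $|\hat m(x)|\le\norm{F^\sharp}_{0,-\nu}|x|^{-\nu}$.
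Since $H^s\subset C^{1-a/2}$ and $d<\nu<d+1-a/2$,
\[
\norm{\hat m}_{H^{-s}}\le C\norm{F^\sharp}_{0,-\nu}\int\min\big(1,|x|^{1-a/2}\big)|x|^{-\nu}dx\le C\norm{F^\sharp}_{0,-\nu}.
\]
By the symmetry of $\tilde K$,
\[
\int\partial_ju\cdot m^\sharp\,dx=\tfrac12\jb{[\partial_j,\tilde K]m^\sharp,m^\sharp}=\tfrac12\ell^{2\theta-2\sigma}\big\langle\Op\big(\partial_{x_j}b(\xi+x,\zeta)\big)\hat m,\hat m\big\rangle.
\]
The last operator and its $\xi$-derivative are uniformly bounded from $H^{-s}$ to $H^s$. Hence $\cR_2=O(\ell^{\theta/2})$.
Continuity in $\tau$ follows from the formulas and Lemma~\ref{lem:K}.
\end{proof}

\subsection{Linear estimates}
For $\eta>0$ and a continuous curve $S$ in a normed space $X$, write
\[
[S]_X=\sup_{\tau\ge\tau_0}e^{\eta(\tau-\tau_0)}\norm{S(\tau)}_X.
\]
The constants below do not depend on $\tau_0$.
Integration from the origin shows that on $X_0^n$ the norm is equivalent to its part involving derivatives of orders $2\le j\le n$.

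\begin{lemma}\label{lem:green}
There are $\eta\in(0,v\beta)$ and a linear operator $\cG$ with $[\cG S]_{X^4}\le C[S]_{X^4}$, such that $q=\cG S$ solves $q_\tau=\sL_0q-\cB q+S$ and $q(\tau_0)\in C^\infty(\RR^d)$.
\end{lemma}

\begin{proof}
On each $X^n$, the operator $\sL_0$ generates the strongly continuous semigroup $e^{\tau\sL_0}q=e^{v\tau}q(e^{-v\tau}\cdot)$.
It fixes the linear maps, which form a finite-dimensional complement of $X^n_0$.
For $j\ge2$ we have
\[
\jb z^{j-1-\beta}e^{(1-j)v\tau}\le e^{-v\beta\tau}\jb{e^{-v\tau}z}^{j-1-\beta},
\]
so the norm of the semigroup on $X_0^n$ is at most $Ce^{-v\beta\tau}$.

The bounded perturbation $\sL=\sL_0-\cB$ also generates a strongly continuous semigroup, and
\[
e^{\sL}-e^{\sL_0}=-\int_0^1e^{(1-\tau)\sL_0}\cB e^{\tau\sL}\,d\tau
\]
is compact because $\cB$ is.
The essential spectral radius of $e^{\sL}$ is thus at most $e^{-v\beta}$.
Outside the disc of that radius, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity; see \cite[Ch.~IV]{EN}.
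Excluding countably many values, we find $\eta\in(0,v\beta)$ such that the circle of radius $e^{-\eta}$ misses the spectrum on every $X^n$.

Let $\pi_-$ be the Riesz projection for the interior of this circle, and $\pi_+=\id-\pi_-$.
These projections are real and commute with the semigroup. They are compatible with the inclusions $X^{n+1}\subset X^n$, since the resolvents are.
The projection $\pi_+$ has finite rank and the inclusions are dense, so its range does not depend on $n$. It therefore consists of smooth functions.
On $X^4$ we have, for some $\varepsilon>0$ and all $\tau\ge0$,
\[
\norm{e^{\tau\sL}\pi_-}\le Ce^{-(\eta+\varepsilon)\tau},\qquad\norm{e^{-\tau\sL}\pi_+}\le Ce^{(\eta-\varepsilon)\tau}.
\]
Hence
\[
\cG S(\tau)=\int_{\tau_0}^\tau e^{(\tau-\tau')\sL}\pi_-S(\tau')\,d\tau'-\int_\tau^\infty e^{(\tau-\tau')\sL}\pi_+S(\tau')\,d\tau'
\]
satisfies the stated bound, and $\cG S(\tau_0)$ lies in the range of $\pi_+$.
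It is a mild solution of $q_\tau=\sL_0q+(S-\cB q)$, and the explicit form of $e^{\tau\sL_0}$ shows that this equation holds pointwise.
\end{proof}

We fix this value of $\eta$. Note that $\eta<\kappa<\sigma-\frac32\theta$.

\begin{lemma}\label{lem:transport}
There are $\delta_0,C_0>0$ with the following property for $n\in\{2,3\}$.
Let $w$ and $S$ be continuous curves in $Y^n$ and $X^n_0$ respectively, with $\norm{w(\tau)}_{Y^n}\le\delta_0$. Then the solution of
\[
q_\tau=\sL_0q-w\cdot\nabla q+S,\qquad q(\tau_0)=0,
\]
is a continuous curve in $X^n_0$, and $[q]_{X^n}\le C_0[S]_{X^n}$.
\end{lemma}

\begin{proof}
The flow of $vz+w$ fixes the origin. On compact time intervals it is bounded in $C^n_1$ together with its inverse, and its derivatives up to order $n$ are jointly continuous.
So the solution, given by integration along characteristics, is a continuous curve in $X_0^n$.
For $2\le j\le n$, the derivative of $\nabla^jq$ along a characteristic is $(1-j)v\nabla^jq+\nabla^jS$, plus products of $\nabla^iw$ and $\nabla^{j+1-i}q$ with $1\le i\le j$.
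The derivative of $\log\jb z$ is at most $v+\delta_0$.
Thus $Q_j=\jb z^{j-1-\beta}|\nabla^jq|$ satisfies
\[
\frac d{d\tau}Q_j\le-v\beta\,Q_j+C\delta_0\norm q_{X^n}+\norm S_{X^n}
\]
along characteristics. By the equivalence of norms on $X_0^n$,
\[
\norm{q(\tau)}_{X^n}\le C\int_{\tau_0}^\tau e^{-v\beta(\tau-\tau')}\big(\delta_0\norm{q(\tau')}_{X^n}+\norm{S(\tau')}_{X^n}\big)\,d\tau'.
\]
Gronwall's inequality gives the claim once $C\delta_0<v\beta-\eta$.
\end{proof}

\subsection{A decaying solution}

\begin{proposition}\label{prop:decaying}
For all sufficiently large $\tau_0$, the system \eqref{eq:system} has a solution on $[\tau_0,\infty)$, continuous with values in $X^2\times\RR^{2d}$, such that $q(\tau_0)\in C^\infty(\RR^d)$ and
\[
[q]_{X^2}+[w]_{Y^2}+[\lambda]_{\RR^{2d}}\le C\ell_0^\kappa,\qquad\ell_0=e^{-\tau_0}.
\]
\end{proposition}

\begin{proof}
The term $w\cdot\nabla q$ loses a derivative, so it cannot be fed into $\cG$.
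As in \cite{CCSV,CH}, we write $q=q_1+q_2$, where $q_1$ is transported and $q_2$ is more regular.

For $S\in X^2$, let $S_\varepsilon$ be its mollification at scale $\varepsilon$, multiplied by $\chi_1(\varepsilon z)$.
Let $J_\varepsilon S$ be the sum of $S_\varepsilon$ and the first order Taylor polynomial of $S-S_\varepsilon$ at the origin.
Then $J_\varepsilon\colon X^2\to X^4$ is bounded. For $n=2,3$, the operator $\id-J_\varepsilon$ maps $X^n$ into $X_0^n$ and tends to zero strongly as $\varepsilon\to0$.
Since $\cB$ is compact, we can fix $J=J_\varepsilon$, and then $\varepsilon_1\in(0,1)$, such that for $n=2,3$
\[
C_0\norm{(\id-J)\cB}_{X^n\to X^n}\le\tfrac18,\qquad\varepsilon_1\norm\cG\,\norm{J\cB}_{X^n\to X^4}\le\tfrac18.
\]

For a continuous curve $\mathbf q=(q_1,q_2,\lambda)$ in $X^3_0\times X^4\times\RR^{2d}$ put
\[
\norm{\mathbf q}_{(n)}=[q_1]_{X^n}+\varepsilon_1[q_2]_{X^4}+[\lambda]_{\RR^{2d}},\qquad n=2,3.
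\]
Evaluate $w,\cN,\cR_1,\cR_2$ at $(q_1+q_2,\lambda)$, and let $S=-\cB q_1-\cN-w\cdot\nabla q_2$.
Define $\tilde{\mathbf q}=(\tilde q_1,\tilde q_2,\tilde\lambda)$ by
\begin{gather*}
\partial_\tau\tilde q_1=\sL_0\tilde q_1-w\cdot\nabla\tilde q_1+(\id-J)S,\qquad\tilde q_1(\tau_0)=0,\qquad\tilde q_2=\cG JS,\\
\tilde\lambda_1(\tau)=-\int_\tau^\infty e^{\theta(\tau-\tau')/2}\cR_1\,d\tau',\qquad\tilde\lambda_2(\tau)=\int_{\tau_0}^\tau e^{-(\sigma-3\theta/2)(\tau-\tau')}\cR_2\,d\tau'.
\end{gather*}
If $\tilde{\mathbf q}=\mathbf q$, then adding the equations for $q_1$ and $q_2$ gives \eqref{eq:system}.

Suppose $\norm{\mathbf q}_{(3)}\le\delta$, with $\delta$ and $\ell_0$ small. By Lemma~\ref{lem:nonlinear} and $\eta<\kappa$,
\[
[w]_{Y^3}\le C(\delta+\ell_0^\kappa),\qquad[S+\cB q_1]_{X^3}+[(\cR_1,\cR_2)]_{\RR^{2d}}\le C(\delta^2+\ell_0^\kappa).
\]
Lemmas~\ref{lem:green} and~\ref{lem:transport} give $\norm{\tilde{\mathbf q}}_{(3)}\le\delta/4+C_1(\delta^2+\ell_0^\kappa)$.
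So the ball of radius $\delta=2C_1\ell_0^\kappa$ is mapped into itself when $\tau_0$ is large.

Let $\mathbf q$ and $\mathbf q^\circ$ lie in this ball.
The difference $\tilde q_1-\tilde q_1^\circ$ solves the equation of Lemma~\ref{lem:transport} with source
\[
(\id-J)(S-S^\circ)-(w-w^\circ)\cdot\nabla\tilde q_1^\circ.
\]
The last term belongs to $X_0^2$, and its weighted norm is at most $C\delta[w-w^\circ]_{Y^2}$, because $[\tilde q_1^\circ]_{X^3}\le\delta$.
The Lipschitz bounds of Lemma~\ref{lem:nonlinear} with $n=2$ now yield
\[
\norm{\tilde{\mathbf q}-\tilde{\mathbf q}^\circ}_{(2)}\le\big(\tfrac14+C(\delta+\ell_0^\kappa)\big)\norm{\mathbf q-\mathbf q^\circ}_{(2)}.
\]
For large $\tau_0$ the iterates starting from zero therefore converge in $\norm\cdot_{(2)}$.
Passing to the limit in the time-integrated equations, we obtain a solution with the stated bound.
Finally, $q(\tau_0)=\cG JS(\tau_0)$ is smooth by Lemma~\ref{lem:green}.
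\end{proof}

\section{Incomplete geodesics and the order condition}\label{sec:main}

It remains to show that the solution of the modulated system is a geodesic on $M$.

\begin{proposition}\label{prop:blowup}
Let $A$ be an inertia operator of order $2s$ with $1/2<s<d/2+1$, isotropic at $x_0$.
Then the conclusion of Theorem~\ref{thm:intro}(2) holds at $x_0$, with $\gamma_*=(1-v)/\sigma$.
\end{proposition}

\begin{proof}
Take the solution of Proposition~\ref{prop:decaying} with $\tau_0$ large.
Through \eqref{eq:variables} it gives a solution of \eqref{eq:modulated} on an interval $[t_0,0)$, with $u$ continuous in time with values in $C^2$, and $\xi(t)\to0$ as $t\to0$.
Write $\psi_0=\psi(t_0)$ and $\xi_0=\xi(t_0)$. The map $\psi_0$ is smooth.

\emph{Step 1: the momentum is transported.}
On the ball $\Psi(\overline{B_{6/\ell_0}})$ we have $\jb z\le C\ell_0^{-v}$, and so $|Dq(\tau_0,z)|\le C\ell_0^{\kappa-v\beta}\le\frac12$.
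On this ball, therefore, $\det(\id+Dq)>0$ and $|z+q(z)|\ge|z|/2$. By the choice of $c_2$,
\begin{equation}\label{eq:initial}
\det D\psi_0>0\quad\text{for }|x-\xi_0|\le6,\qquad|\psi_0|\ge c_2\quad\text{for }1\le|x-\xi_0|\le6.
\end{equation}
Lemma~\ref{lem:K}(3) gives $|u|\le C\ell^{\theta-\sigma}$.
So every trajectory of $u$, including $\xi(t)$, has length at most $C\ell_0^\theta\le\frac12$.
A point with $|x-\xi(t)|\le5$ thus comes from a point with $|x-\xi_0|\le6$.
If $\chi_2(\psi)\ne0$ there, then by \eqref{eq:initial} it comes from $\xi_0+B_1$, since $\psi$ is constant along trajectories.
Moreover, the image of $\xi_0+B_1$ under the flow lies in $\xi(t)+B_2$, where $\chi_1(x-\xi)=1$.
By \eqref{eq:mpsi}, $m(t)$ equals $\chi_2(\psi)\cM(\psi)$ on this image and vanishes elsewhere.
This is the pullback by $\psi$ of a fixed one-form density. Hence $m$ is supported in $B_3$ and solves $m_t+\cL_um=0$.

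\emph{Step 2: the modification has no effect.}
Suppose $a\le1$, and let $\varpi=\int m\,dx-P$.
By Step 1, $\frac d{dt}\int m\,dx=-\int(Du)^\top m\,dx$.
Subtract the equation for $P$, and use \eqref{eq:msharp} and the fact that $u$ vanishes on the support of $\tilde\omega(x-\xi)$. This gives the linear equation
\[
\frac{d\varpi}{d\tau}=-\Big(\int\omega\,(DU)^\top dy\Big)\varpi.
\]
Since $w\to0$ in $Y^2$, the coefficient matrix tends to $(2+\sigma)\id$, by \eqref{eq:omega}.
Any non-zero solution therefore grows faster than $e^{(3/2+\sigma)\tau}$.
But $F$ is bounded in $C^0_{-\nu}\subset L^1$, so
\[
|\varpi|\le C\ell^{a-1-\sigma}+C\ell^{-\sigma}\le Ce^{(1+\sigma)\tau}.
\]
Hence $\varpi\equiv0$. The last term of \eqref{eq:msharp} is annihilated by $\tilde K$, and we conclude that $u=\tilde Km$. For $a>1$ this holds by definition.

\emph{Step 3: return to $M$.}
Extend $m$ by zero to $M$. On $B_6$ we have $u=Km$, so $m$ is transported by the flow of $Km$.
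Since $m(t_0)$ is smooth, Lemma~\ref{lem:local}(1) shows that $m$ is a smooth solution of \eqref{eq:epdiff} on $[t_0,0)$.

Let $p_*(x)=c_*\int_{|x|}^\infty\chi_2(r)r\,dr$. Then $p_*\in C_c^\infty(B_{c_2})$ and $\nabla p_*=-c_*\chi_2x$.
Put $p_0=p_*\circ\psi_0$ on $\xi_0+B_2$ and $p_0=0$ elsewhere.
By \eqref{eq:initial}, $p_0$ is smooth, and there is a smooth positive density $\rho_0\vol$ on $M$ that equals $\det D\psi_0\,dx$ on $\xi_0+B_2$.
Then $m(t_0)=dp_0\otimes\rho_0\vol$.
Dividing $\rho_0$ and multiplying $p_0$ by the same constant, we arrange that $\rho_0\in P^\infty(M)$.
Lemma~\ref{lem:lift} now gives a smooth solution of \eqref{eq:geodesic} on $[t_0,0)$.

Near $\xi(t)$, the density $\rho\vol$ is a fixed multiple of $\det D\psi\,dx$. As $t\to0$,
\[
D\psi(t,\xi(t))=\ell^{v-1}\big(\id+o(1)\big),\qquad Du(t,\xi(t))=\ell^{-\sigma}\big((v-1)\id+o(1)\big),
\]
and $\ell^\sigma=\sigma|t|$.
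The Christoffel terms in $\nabla u$ do not contribute to the limit, since $|t|\,|u|\le C\ell^\theta$.
After a translation in time, this is \eqref{eq:rates}.
\end{proof}

We can now state the order condition for general inertia operators.

\begin{theorem}[Main Result]\label{thm:main}
Let $k>-1/2$, let $A$ be an inertia operator of order $2k+2$ on $M$, and let $\bar G$ be the metric \eqref{eq:metric}.
\begin{itemize}
\item If $k\ge d/2$, the conclusion of Theorem~\ref{thm:intro}(1) holds. Both $(P^\infty(M),\bar G)$ and $\Diff(M)$, with the right-invariant metric defined by $A$, are geodesically complete.
\item If $k<d/2$ and $A$ is isotropic at some point $x_0$, the conclusion of Theorem~\ref{thm:intro}(2) holds at $x_0$. Neither space is geodesically complete.
\end{itemize}
\end{theorem}

\begin{remark}
The operator $(1-\Delta)^{k+1}$ has principal symbol $|\zeta|^{2k+2}\id$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:intro}.
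Condition \eqref{eq:iso} is unaffected by lower order terms, and it allows different weights on gradient and divergence free fields.
In dimension one it is automatic, since the principal symbol of a real positive operator is then positive and even.
Smooth dependence on the data is a local property in time. For $(1-\Delta)^{k+1}$, the global solutions inherit it from \cite{BBCEK,BJM}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge d/2$, global existence and uniqueness follow from Lemmas~\ref{lem:lift} and~\ref{lem:local} and Proposition~\ref{prop:global}.
Along trajectories, $\frac d{dt}\log\rho=-\divv u=O(1+|t|)$, which gives the bound on $\log\rho$.
If $k<d/2$, Proposition~\ref{prop:blowup} gives a geodesic along which $\rho$ and $\nabla u$ are unbounded on $[0,T)\times M$.
Neither this geodesic nor its lift to $\Diff(M)$ extends smoothly to time $T$.
\end{proof}

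\begin{proof}[Proof of Corollary~\ref{cor:epdiff}]
On $M$ this is part of Theorem~\ref{thm:main}.
On $\RR^d$, with $K=(1-\Delta)^{-s}$, the proof of Lemma~\ref{lem:local} applies in the spaces of bounded H\"older functions.
As long as $u$ is bounded in all of them, $m=\varphi_*m_0$ remains in $H^\infty$.
The proof of Proposition~\ref{prop:global} then applies without change.
The construction of Sections~\ref{sec:rescaled}--\ref{sec:main} takes place in one chart. It yields a smooth solution with compactly supported momentum, hence with $u(t)\in H^\infty$, whose gradient blows up in finite time.
\end{proof}

\subsection{Anisotropic symbols and low orders}
The conjecture in \cite{BPV2} is formulated for all positive elliptic operators of any order, and two parts of it are not settled here.
The first is breakdown in dimension $d\ge2$ when \eqref{eq:iso} fails at every point.
We used that condition only for the identity $\cK_0\cM(\Psi)=\bar U$ in Lemma~\ref{lem:K}. What is missing is a self-similar profile for an anisotropic multiplier, which the monotonicity argument of Section~\ref{sec:profile} does not provide.
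The second is the range $s\le1/2$, that is, $k\le-1/2$.
There the velocity is no smoother than the map $\psi$, and the compactness used in Section~\ref{sec:perturbation} is lost.

\begin{thebibliography}{99}

\bibitem{BBCEK} M.~Bauer, M.~Bruveris, E.~Cismas, J.~Escher, and B.~Kolev, \emph{Well-posedness of the EPDiff equation with a pseudo-differential inertia operator}, J. Differential Equations \textbf{269} (2020), 288--325.

\bibitem{BHPV} M.~Bauer, K.~Habermann, S.~C. Preston, and J.~Valletta, \emph{Breakdown of smooth solutions to the subcritical, fractional EPDiff equation}, arXiv:2612.06552 (2026).

\bibitem{BJM} M.~Bauer, S.~Joshi, and K.~Modin, \emph{On geodesic completeness for Riemannian metrics on smooth probability densities}, arXiv:1702.08870 (2017).

\bibitem{BKP} M.~Bauer, B.~Kolev, and S.~C. Preston, \emph{Geodesic completeness of the $H^{3/2}$ metric on $\Diff(S^1)$}, Monatsh. Math. \textbf{193} (2020), 233--245.

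\bibitem{BPV1} M.~Bauer, S.~C. Preston, and J.~Valletta, \emph{Liouville comparison theory for breakdown of Euler--Arnold equations}, J. Differential Equations \textbf{407} (2024), 392--431.

\bibitem{BPV2} M.~Bauer, S.~C. Preston, and J.~Valletta, \emph{Breakdown of smooth solutions to the subcritical EPDiff equation}, Calc. Var. Partial Differential Equations \textbf{64} (2025), article 219; arXiv:2503.19780.

\bibitem{BG} H.~Brezis and T.~Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{BW} H.~Brezis and S.~Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations \textbf{5} (1980), 773--789.

\bibitem{BV} M.~Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 1507--1544.

\bibitem{CL} D.~Chae and J.-G. Liu, \emph{Blow-up, zero $\alpha$ limit and the Liouville type theorem for the Euler--Poincar\'e equations}, Comm. Math. Phys. \textbf{314} (2012), 671--687.

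\bibitem{Ch} J.~Chen, \emph{Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity II: 3D profiles, blowup, and limiting behavior}, arXiv:2605.15130 (2026).

\bibitem{CCSV} J.~Chen, G.~Cialdea, S.~Shkoller, and V.~Vicol, \emph{Vorticity blowup in 2D compressible Euler equations}, Duke Math. J. \textbf{175} (2026), 2331--2423.

\bibitem{CH} J.~Chen and T.~Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191 (2022).

\bibitem{CE} A.~Constantin and J.~Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem{EM} D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

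\bibitem{HL} D.~Huang and X.~Li, \emph{Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model}, arXiv:2611.37084 (2026).

\bibitem{HQWW} D.~Huang, X.~Qin, X.~Wang, and D.~Wei, \emph{Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model}, arXiv:2305.05895 (2023).

\bibitem{LYZ} D.~Li, X.~Yu, and Z.~Zhai, \emph{On the Euler--Poincar\'e equation with non-zero dispersion}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 955--974.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On the implosion of a three dimensional compressible fluid}, arXiv:1912.11009 (2019).

\bibitem{MP} G.~Misio{\l}ek and S.~C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010), 191--227.

\bibitem{Ot} F.~Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations \textbf{26} (2001), 101--174.

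\bibitem{PW} S.~C. Preston and P.~Washabaugh, \emph{Euler--Arnold equations and Teichm\"uller theory}, Differential Geom. Appl. \textbf{59} (2018), 1--11.

\bibitem{Se} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem{SWZZ} F.~Shao, D.~Wei, P.~Zhang, and Z.~Zhang, \emph{Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity}, arXiv:2605.19716 (2026).

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Ta} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
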